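\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{COR}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\widehat{G}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Reflection Groups and Modular Polytopes\\ of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Reducing a crystallographic Coxeter group with string diagram modulo an integer $d$ gives a finite group, which may or may not be the automorphism group of an abstract regular polytope. Monson and Schulte decided this for ranks up to $4$ and odd prime moduli. We decide it for every rank, every odd modulus and every basic system, by an explicit list of forbidden substrings in the Schl\"afli symbol. We also settle the case $d=2$, and so cover all primes.
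\end{abstract}

\section{Introduction}

Modular reduction is among the simplest ways to construct finite regular polytopes of high rank. A crystallographic Coxeter group $G$ with string diagram is a group of integral matrices, and its reduction $G^d$ modulo $d$ inherits the Coxeter relations. The difficulty is to know whether $G^d$ also inherits the intersection property, that is, whether it is a \textit{string C-group}.

For odd prime moduli, Monson and Schulte answered this question in \cite{I} for the groups of rank at most $3$ and those of spherical or Euclidean type, and in \cite{II} for all groups of rank $4$. In \cite{III} they gave further criteria and applied them to the locally toroidal and `$3$-infinity' groups; some of the latter were later used in \cite{BL}. Composite moduli were studied in \cite{LT} for spherical, Euclidean and locally toroidal groups. As the survey \cite[\S3]{MR} explains, no theorem covered all cases, even for prime moduli, and we know of no later one.

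Here we prove such a theorem for all ranks and all odd moduli (Theorem~\ref{main}). It has no hypothesis of non-singularity or genericity, and its proof uses no machine computation. In rank $4$, and for prime moduli, it returns the classification in \cite{II}. It also confirms the suggestion in \cite{III} that $[3^k,\infty^l,3^m]$ gives a polytope for every odd prime. The prime $2$ is settled separately (Theorem~\ref{two}). Even moduli $d>2$ are not treated.

After fixing notation in Section~\ref{notation}, we state the classification in Section~\ref{inter}. We describe the standard subgroups in Section~\ref{subgps} and complete the proof in Section~\ref{odd}. Section~\ref{primetwo} deals with $d=2$.

\section{Notation}
\label{notation}

Let $G=\langle r_0,\ldots,r_{n-1}\rangle=[p_1,\ldots,p_{n-1}]$, with all $p_j\in\{2,3,4,6,\infty\}$. As in \cite{I,II}, we fix a \textit{basic system} $\{b_i\}$ of roots. Thus $G$ acts on $\Lambda=\bigoplus\Z b_i$, preserving a form $u\cdot v$, by
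\[ r_i(v)=v-\phi_i(v)b_i,\qquad \phi_i(v)=2(v\cdot b_i)/b_i^2 . \]
The $m_{ij}=-\phi_i(b_j)$ are integers, and $\lambda_j:=m_{j-1,j}m_{j,j-1}$ equals $0,1,2,3,4$ for $p_j=2,3,4,6,\infty$. Let $G^d$ be the group induced on $V=\Lambda/d\Lambda$. It is a string C-group if its generators are involutions and
\[ \langle r_i\mid i\in I\rangle\cap\langle r_i\mid i\in J\rangle=\langle r_i\mid i\in I\cap J\rangle \]
for all $I,J$. A disconnected diagram gives a direct product, which is a string C-group just when its factors are. So in all proofs we assume that no $p_j$ is $2$. The \textit{labels} $b_i^2$ may be taken to have the form $2^s3^t$, and $b_j^2/b_{j-1}^2$ equals $\lambda_j$ up to a square. A change of basic system rescales the $b_i$, and the form, by numbers $2^s3^t$.

An \textit{interval} is a set $I$ of consecutive nodes. We write $G_I$, $G^d_I$, $\Lambda_I$, $V_I$ for the objects generated by the $r_i$ or $b_i$ with $i\in I$. (Unlike in \cite{II}, the subscript lists the nodes which are \textit{retained}.) We often name an interval by its Schl\"afli symbol. Up to reversal, the \textit{spherical} symbols are $[3^k]$, $[4,3^k]$, $[3,4,3]$, $[6]$, and the \textit{Euclidean} ones are $[\infty]$, $[4,3^k,4]$, $[3,3,4,3]$, $[3,6]$, where $k\geq0$. All others are \textit{indefinite}. The minimal non-spherical symbols are the Euclidean ones and the three \textit{compact} symbols $[4,6]$, $[6,4]$, $[6,6]$, whose Cartan determinants are $-2,-2,-4$.

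If $I$ is spherical or Euclidean, then $G_I$ induces a finite group on $\bar\Lambda_I:=\Lambda_I/\rad\Lambda_I$. By Minkowski's lemma, this finite group acts faithfully modulo every odd prime.

An odd modulus $d$ is \textit{generic} for $I$ if $3\nmid d$ or $I$ has no branch $6$. After scaling, the non-zero entries of the tridiagonal Gram matrix of $I$ are then units modulo $d$. Suppose that $d=p$ is a generic prime. The group $\widehat O(V_I)$ of isometries fixing $\rad V_I$ pointwise is generated by its reflections, and carries a spinor norm $\theta$ \cite[\S3]{II}. A vector in $\rad V_I$ is determined by either of its end coordinates. Hence, if $V_I$ is singular and $J$ is $I$ with an end node deleted, then $V_J$ is non-singular and
\begin{equation}\label{split}
V_I=V_J\oplus\langle c\rangle,\qquad \widehat O(V_I)=T\rtimes O(V_J).
\end{equation}
Here $c$ spans the radical, and $T\cong V_J$ consists of the maps $v\mapsto v+(u\cdot v)c$.

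If $V_I$ is non-singular, then $G_I$ acts irreducibly on it. For $m=|I|\geq3$ we use the classification of Zalesski\u\i\ and Sere\v zkin \cite{ZS}, in the form \cite[Thm.~3.1]{I}. The induced group is one of the following:
\begin{itemize}
\item $O(V_I)$, or a subgroup $O_j(V_I)$ generated by all reflections of one spinor norm (\textit{orthogonal type});
\item the reduction modulo $p$ of a finite Coxeter group $A_m$, $B_m$, $D_m$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$ of rank $m$ (\textit{spherical type}).
\end{itemize}
For $p\geq5$, the groups of orthogonal type contain the commutator subgroup $\Omega(V_I)=\ker(\det,\theta)$. This is quasisimple, unless $m=4$ and it is a central product of two copies of $SL_2(p)$, which any reflection interchanges. For $m=3$ it is $PSL_2(p)$. See \cite{Art} for these facts and for group orders.

\section{The Intersection Property}
\label{inter}

By a \textit{substring} we mean a run of consecutive entries of $[p_1,\ldots,p_{n-1}]$, none equal to $2$, read in either direction. Below, $x$ and $y$ are single entries and $w$ is a non-empty run. Define
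\[ X_d=\left\{\begin{array}{ll}
\{[\infty],[6],[3,6],[6,3],[3],[4],[4,4]\}, & d=5,7,\\
\{[\infty],[6],[3,6],[6,3]\}, & d=11,13,\\
\{[\infty]\}, & \mbox{otherwise.}
\end{array}\right. \]
For $d$ prime to $6$, let $S_d[w]$ be the subgroup of $\Z_d^*/(\Z_d^*)^2$ generated by the $\lambda_j$ along $w$. Thus an entry $4$ contributes the class of $2$, an entry $6$ the class of $3$, and the other entries nothing.

\begin{THM}\label{main}
Let $G$ be a crystallographic Coxeter group with string diagram, of any rank and with any basic system, and let $d\geq3$ be odd. Then $G^d$ is a string C-group if and only if there is no substring of the following kinds.

\smallskip\noindent
{\rm (A)} For $d>3$: a substring $[x,w,y]$ in which $[x,w]$ and $[w,y]$ are indefinite, while $[w]$ is spherical or Euclidean and not in $X_d$.

\smallskip\noindent
{\rm (B)} For $3\nmid d$: a substring $[x,w,y]$ in which $[x,w]$ and $[w,y]$ are indefinite, $[w]\neq[\infty]$, and $S_d[x,w]=S_d[w,y]\neq S_d[w]$.

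\smallskip\noindent
{\rm (C)} For $3\nmid d$: one of $[6,3,6]$, $[3,4,3,3,6]$, $[3,4,3,3,\infty]$; and also $[6,3,\infty]$ if $3$ is a square modulo $d$.

\smallskip\noindent
{\rm (D)} For $3\mid d$: a substring $[x,4,u,4,y]$ in which $x,y\neq6$, and $u$ has at least two entries, all in $\{3,\infty\}$.
\end{THM}

Explicitly, the substrings in (A) are the following, omitting those with $[w]\in X_d$.
\[ \begin{array}{l|l}
{[w]} & \mbox{condition on } x,y\\ \hline
{[3]} & x=y=\infty\\
{[4]},\ [3^k]\ (k\geq2) & x,y\in\{6,\infty\}\\
{[3^k,4]}\ (k\geq1) & x\in\{6,\infty\};\ y\neq3 \mbox{ if } k\leq2\\
{[6]},\ [3,4,3] & x,y\neq3\\
\mbox{Euclidean} & \mbox{none}
\end{array} \]
Two corollaries can be read off at once.

\begin{COR}
{\rm (a)} For odd $d$, whether $G^d$ is a string C-group does not depend on the basic system. For a prime $d\geq17$, it depends only on $G$ and on $d$ modulo $24$.\\
{\rm (b)} Every $G^3$ of rank at most $6$ is a string C-group, but $[3,4,3,3,4,3]^3$ is not.
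\end{COR}

Part (a) holds although the group $G^d$ itself can depend on the basic system. Part (b) explains the observation in \cite[\S3]{II} that the prime $3$ always gives a polytope in rank $4$.

\begin{COR}
Let all $p_j\in\{3,\infty\}$, and let $d>3$ be odd. Then $G^d$ fails to be a string C-group precisely when there is a substring $[\infty,3^k,\infty]$, with $k\geq2$ if $d=5,7$, and $k\geq1$ otherwise. In particular, $[3^k,\infty^l,3^m]^d$ is always a string C-group.
\end{COR}

The last assertion was proved in \cite[Thm.~3.2]{III} for all but finitely many primes, the possible exceptions depending on $k,l,m$.

To prove Theorem~\ref{main} we examine one interval at a time. For $I=\{a,\ldots,a'\}$, with $a<a'$, put $L=I\setminus\{a'\}$, $R=I\setminus\{a\}$ and $M=L\cap R$. By \cite[Prop.~2E16]{ARP} and induction, a group $G^d$ whose generators are involutions is a string C-group if and only if
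\begin{equation}\label{IP}
G_L^d\cap G_R^d=G_M^d
\end{equation}
for every $I$. If $I$ has symbol $[x,w,y]$, then $L,M,R$ have symbols $[x,w]$, $[w]$, $[w,y]$. Following \cite{II}, we shall compare both sides of (\ref{IP}) with an orthogonal group attached to $M$.

\section{The standard subgroups}
\label{subgps}

In this section and the next, $d\geq3$ is odd.
\medskip

\noindent{\bf 4.1.\ A cover of $G^d$}

We first remove the dependence on the basic system. Adjoin a further node $n$ by a branch $3$, solely to make $\phi_0,\ldots,\phi_{n-1}$ linearly independent. On the enlarged lattice let $e_i=1-r_i=b_i\phi_i$, for $i<n$. Then
\[ e_i^2=2e_i,\qquad e_ie_j=0\ \ (|i-j|>1),\qquad e_ie_je_i=\lambda_{\max(i,j)}e_i\ \ (|i-j|=1). \]
These relations reduce every word to a multiple of a product along a path,
\[ e_{ij}:=e_ie_{i\pm1}\cdots e_j=\mu_{ij}\,b_i\phi_j,\qquad \mu_{ij}:=\phi_i(b_{i\pm1})\cdots\phi_{j\mp1}(b_j), \]
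where $e_{ii}=e_i$ and $\mu_{ii}=1$. The $e_{ij}$ are independent, so they form a $\Z$-basis of a ring $\A$ defined by these relations. (It is a version of the reduced Temperley--Lieb algebra in \cite{BZ}.) Reversal of words is an anti-automorphism $*$ of $\A$. Let $\A_I$ be spanned by the $e_{ij}$ with $i,j\in I$, and put
\[ U_I^d=\{g\in1+\A_I/d\A_I \mid gg^*=g^*g=1\},\qquad \GG_I^d=\langle r_i\mid i\in I\rangle\leq U_I^d . \]
These groups depend only on the $\lambda_j$ modulo $d$. They act on $V$, where $\GG_I^d$ induces $G_I^d$. Clearly $U_L^d\cap U_R^d=U_M^d$, and $U_I^d$ is the direct product of the $U_I^q$ over the maximal prime powers $q$ dividing $d$.

Write $u\otimes v$ for the map $z\mapsto(v\cdot z)u$, and $u\wedge v=u\otimes v-v\otimes u$. If $d$ is generic for $I$, then $e_{ij}$ is a unit multiple of $b_i\otimes b_j$. So $\A_I/d\A_I$ is the tensor square of $V_I$, with $(u\otimes v)(u'\otimes v')=(v\cdot u')\,u\otimes v'$ and $(u\otimes v)^*=v\otimes u$. The next lemma is the analogue of \cite[Lemma~3.1]{II}.

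\begin{LEM}\label{faith}
Let $d$ be generic for $I$. Then $U_I^d$ acts faithfully on $V_I$, and contains the reflection $r_v=1-(2/v^2)\,v\otimes v$ for each $v\in V_I$ with $v^2$ a unit. In particular $\GG_I^d\cong G_I^d$, and $U_I^d=\widehat O(V_I)$ if $d$ is prime.
\end{LEM}

\pf Let $1+\xi\in U_I^d$ be trivial on $V_I$. Then $\xi(u\otimes v)=\xi(u)\otimes v=0$ for all $u,v$, so $\xi\xi^*=0$ and $\xi+\xi^*=0$. Write $\xi=\sum_{i<j}y_{ij}\,b_i\wedge b_j$, and let $a$ be the first node. The $b_a$-coordinate of $\xi(b_l)$ is $\sum_j y_{aj}\,b_j\cdot b_l$. Taking $l=a,a+1,\ldots$ in turn gives $y_{aj}=0$ for all $j$. By induction $\xi=0$. The other claims follow, since $U_I^d$ acts by isometries and fixes the radical. \eop

For a prime $p\geq5$ let $\chi_p=(\det,\theta)$ on $U_I^p$. As $\chi_p(r_v)=(-1,v^2)$, this is compatible with inclusions of intervals. Let $\chi$ be the homomorphism on $U_I^d$ formed by the $\chi_p$ with $p\mid d$, $p\geq5$.

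For the prime $3$, call a maximal interval with no branch $6$ a \textit{block}. Let $\ell(i,j)$ count the branches $6$ between $i$ and $j$. Give $3^te_{ij}$ the \textit{weight} $2t+\ell(i,j)$, and let $\F_m$ be spanned by these elements of weight at least $m$. The relations give $\F_m\F_{m'}\subseteq\F_{m+m'}$, and $\A/\F_1$ is the product of the rings $\A_B/3\A_B$ over the blocks $B$. Now define
\[ \Omega_I^d=\{g\in U_I^d\mid \chi(g)=1,\ \mbox{and } g\in1+\F_1 \mbox{ if } 3\mid d\}. \]
This group is independent of the basic system and is the product of the $\Omega_I^q$. If $q$ is a power of $3$, then $\Omega_I^q$ is a $3$-group.

The skew elements of $\A_I$ form a module $\sk_I$ with basis $f_{ij}=e_{ij}-e_{ji}$, $i<j$. For $t\geq1$, the kernel of $U_I^{p^{t+1}}\to U_I^{p^t}$ is $1+p^t\sk_I$. If $\rho=r_ir_{i+1}$, then $\rho-\rho^{-1}=f_{i,i+1}$. For skew $f$ put $D_kf:=f-r_kfr_k=e_kf+fe_k$. For $i<j<k$, multiplication gives
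\begin{gather}
D_{i-1}f_{ij}=f_{i-1,j},\qquad D_{j+1}f_{ij}=f_{i,j+1},\label{out}\\
[f_{ij},f_{jk}]=2f_{ik}-\delta_{k,j+1}\lambda_kf_{ij}-\delta_{i,j-1}\lambda_jf_{jk}.\label{br1}
\end{gather}
For any three consecutive nodes, numbered $0,1,2$, we also have
\begin{gather}
D_2D_1f_{02}=\lambda_2f_{02}+2\lambda_1f_{12},\qquad D_0D_1f_{02}=\lambda_1f_{02}+2\lambda_2f_{01},\label{in}\\
[f_{01},f_{02}]=\lambda_1(f_{02}-2f_{12}),\qquad [f_{02},f_{12}]=\lambda_2(f_{02}-2f_{01}).\label{br2}
\end{gather}

\noindent{\bf 4.2.\ Subgroups of spherical or Euclidean type}

When studying $\GG^d_E$ for a Euclidean interval $E$, we may use the following basic systems \cite[Table~1]{III}. The vector $c$ spans $\rad\Lambda_E$.
\[ \begin{array}{l|l|l}
E & \mbox{labels} & c\\ \hline
{[\infty]} & 1,1 & (1,1)\\
{[4,3^k,4]} & 2,1,\ldots,1,2 & (1,2,\ldots,2,1)\\
{[3,3,4,3]} & 1,1,1,2,2 & (1,2,3,2,1)\\
{[3,6]} & 1,1,3 & (1,2,1)
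\end{array} \]
In each case $f_{ij}$ equals $b_i\wedge b_j$ up to sign and a power of $2$. Call the first node \textit{special}, and also the last node in the first two rows. These are exactly the end nodes $s$ for which $G_{E\setminus\{s\}}$ induces the whole \textit{point group} on $\bar\Lambda_E$.

For special $s$, the vector $c-b_s$ is a root of $G_{E\setminus\{s\}}$. Put
\[ \tau_v=1+c\wedge v+{\textstyle\frac12}(c\wedge v)^2\qquad(v\in\Lambda_E). \]
Then $\tau_u\tau_v=\tau_{u+v}$ and $r_sr_{c-b_s}=\tau_{2b_s/b_s^2}$. The $G_E$-orbit of $b_s$ spans a sublattice whose index in $\Lambda_E$ is a power of $2$. By conjugation,
\begin{equation}\label{transl}
\tau_v\in G_E \mbox{ for all $v$ in a sublattice of $2$-power index in } \Lambda_E .
\end{equation}

For prime moduli, part (a) of the next lemma is the substance of \cite[Thm.~4.2]{I} and \cite[Thm.~2.4]{III}. Part (b) extends an argument in \cite[Thm.~3.5]{II}.

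\begin{LEM}\label{closed}
Let $d$ be generic for $L$, let $a$ be an end node of $L$, and let $M=L\setminus\{a\}$ have at least two nodes.\\
{\rm (a)} If $L$ is spherical, or is Euclidean with $a$ special, then $\GG_L^d\cap U_M^d=\GG_M^d$.\\
{\rm (b)} If $L$ is Euclidean, then $\GG_L^d\cap U_M^d=\langle\GG_M^d,r_{b_a-c}\rangle$, a copy of the point group.
\end{LEM}

\pf Let $L$ be spherical, and let $\omega$ be the $b_a$-coordinate function on $\Lambda_L$. Its stabilizer is $G_M$. Its orbit is the vertex set of a regular simplex, cube, cross-polytope or $24$-cell, with $\phi_a$ as an edge vector. Choose coordinates in which the $\phi_j$ are the usual simple roots of $A_m$, $B_m$, $C_m$ or $F_4$. The difference of two distinct vertices then has a coordinate $\pm\frac12$, $\pm1$ or $\pm2$. If $g\in G_L$ reduces into $U_M^d$, then $\omega g-\omega\in d\sum\Z\phi_j$ has all coordinates in $\frac d2\Z$. Hence $\omega g=\omega$ and $g\in G_M$.

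Let $L$ be Euclidean, and put $v=b_a-c\in V_M$. Since $\tau_u(b_a)=b_a+(u\cdot b_a)c$, some element of $\GG_L^d$ maps $b_a$ to $v$, by (\ref{transl}). So $r_v\in\GG_L^d\cap U_M^d$. Now $U_M^d$ is faithful on $V_L/\langle c\rangle\cong V_M$. On this quotient $r_v$ acts like $r_a$, so $\GG_L^d$ and $\langle\GG_M^d,r_v\rangle$ both induce the point group. This gives (b) and the rest of (a). \eop

\begin{LEM}\label{small}
Let $M$ be spherical or Euclidean, with symbol $[w]$.\\
{\rm (a)} If $|M|\leq1$ or $[w]=[\infty]$, then $\GG_M^d$ consists of all elements of $U_M^d$ with determinant $\pm1$ on $V$. In particular, it contains $\Omega_M^d$.\\
{\rm (b)} Otherwise, let $d>3$. If $[w]\in X_d$, then $\Omega_M^d\leq\GG_M^d$. If $[w]\notin X_d$, then some element of $\Omega_M^d$ induces on $V$ a map not in $G_M^d$.
\end{LEM}

\pf (a) We may assume $M\neq\emptyset$. By Lemma~\ref{faith}, $U_M^p$ has order $2$ or $2p$ in the two cases. So for a power $q$ of $p$, the order of $U_M^q$ is at most $2$ or $2q$. For every odd modulus $m$, the group $\GG_M^m$ has order $2$ or $2m$, since $r_ir_{i+1}=\tau_{2b_i}$ in the second case. Thus $U_M^q=\GG_M^q$, and the claim follows by counting.

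(b) Let $\rho=r_ir_{i+1}$, with $i,i+1\in M$. Then $\rho^2$ is non-trivial on $\bar\Lambda_M$, and remains so modulo each odd prime. Suppose first that $d$ is composite. If $p^2\mid d$ for some prime $p$, let $g=1+(d/p)(\rho-\rho^{-1})$. If not, take a prime $p\geq5$ dividing $d$, and let $g$ be $\rho^2$ modulo $p$ and $1$ modulo $d/p$. In both cases $g\in\Omega_M^d$ is trivial modulo some prime divisor of $d$, but is not trivial on $\bar\Lambda_M/d\bar\Lambda_M$. By Minkowski's lemma, no element of $G_M$ behaves in this way.

Now let $d=p\geq5$ be prime. Suppose that $\bar\Lambda_M$ has rank at least $3$. Delete end nodes, beginning with a special one if $M$ is Euclidean, until a spherical interval $J$ with three nodes remains. By Lemma~\ref{closed}(a), $\GG_M^p\cap U_J^p=\GG_J^p$, of order at most $48$. But $|\Omega_J^p|=|PSL_2(p)|\geq60$, so $\Omega_M^p\not\leq\GG_M^p$.

If the rank is $2$, then $G_M$ induces a dihedral group of order $2l$ on the non-singular plane $\bar\Lambda_M/p\bar\Lambda_M$, where $l=3,4$ or $6$. In the Euclidean cases $\GG_M^p$ contains $T$, by (\ref{transl}). The rotations of the plane form a cyclic group of order $p-\epsilon$, with $\epsilon=\pm1$ and $l\mid p-\epsilon$, and the spinor kernel has index $2$ in it. Hence $\Omega_M^p\leq\GG_M^p$ if and only if $p-\epsilon\in\{l,2l\}$. This means $p=5,7$, or else $l=6$ and $p=11,13$. \eop

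\noindent{\bf 4.3.\ Subgroups of indefinite type}

We begin with prime moduli. A special case of (a) for singular spaces is \cite[Lemma~3.1]{III}.

\begin{LEM}\label{modp}
{\rm (a)} If $I$ is indefinite and $p\geq5$ is prime, then $\Omega_I^p\leq\GG_I^p$.\\
{\rm (b)} Let the symbol of $I$ consist of $3$'s and at least one $4$, and let it differ from $[4,3^k]$, $[3^k,4]$ and $[4,3^k,4]$ for all $k\geq2$. Then $\GG_I^3=U_I^3$.
\end{LEM}

\pf First let $V_I$ be non-singular, and apply the classification. In (a), $I$ contains a branch $6$ or a Euclidean interval, so some product of two reflections has period $6$ or $p$. In spherical type this forces $p=5$ and the group $H_3$ or $H_4$. These have orders $120$ and $14400$, hence index $2$ in $O(V_I)$. So the group always contains $\Omega(V_I)$.

In (b), comparison of orders shows that $B_2$, $B_3$ and $F_4$ reduce to full orthogonal groups modulo $3$. Our group has reflections of both spinor norms, and a product of two reflections of period $4$. So we need only exclude $B_m$ with $m=|I|\geq4$. Among $m$ reflections generating $B_m$, one is a sign change, and the others have distinct transpositions as images in $S_m$. Two of the latter have a product of period $3$ if the transpositions overlap, and commute otherwise. Two neighbours of the sign change would overlap, so the sign change is at an end node. The symbol is then $[4,3^{m-2}]$ or its reverse, contrary to hypothesis.

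Now let $V_I$ be singular. Both intervals $J$ obtained by deleting an end node are non-singular, hence not Euclidean. We claim that one of them satisfies the same hypothesis as $I$. If not, both are spherical. In (a), $I$ is then compact, and so non-singular. In (b), $I$ is then spherical or Euclidean; being singular, it is $[4,4]$, $[4,3,4]$ or $[3,3,4,3]$, up to reversal. But then $J=[4]$, $[4,3]$ or $[3,4,3]$ will do. This proves the claim.

By (\ref{split}), it remains to show that $T\leq\GG_I^p$. Since $\GG_J^p$ is irreducible on $T$, the alternative is that $\GG_I^p$ embeds in $O(V_I/\langle c\rangle)$. There $\GG_J^p$ is a normal subgroup, by the non-singular case. So $\GG_I^p$ would normalize $\GG_J^p$, and preserve the span $V_J$ of its roots. The reflection at the deleted node does not do so. \eop

\begin{LEM}\label{three}
{\rm (a)} $\Omega_I^3\leq\GG_I^3$ for every interval $I$.\\
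{\rm (b)} $\Omega_I^9\leq\GG_I^9$ if $I$ is compact.
\end{LEM}

\pf If $g\in1+\F_m$ and $gg^*=1$, with $m\geq1$, then the \textit{leading term} $g-1\in\F_m/\F_{m+1}$ is skew, and equals that of $\frac12(g-g^{-1})$. The leading terms of elements of $G_I$ form a graded space $\mathcal L$ over $\Z_3$. Conjugates and commutators show that $\mathcal L$ is closed under the $D_k$, for $k\in I$, and under brackets. By successive approximation, $\Omega_I^{3^s}\leq\GG_I^{3^s}$ if $\mathcal L$ contains every $3^tf_{ij}$ of positive weight with $t<s$.

For a branch $6$, the rotation $\rho=r_ir_{i+1}$ satisfies $\rho^2=1+f_{i,i+1}\rho$ and $\rho^2-\rho^{-2}=f_{i,i+1}$. So $f_{i,i+1}\in\mathcal L$. Then (\ref{out}) gives all $f_{ij}$ with $\ell(i,j)=1$, and (\ref{br1}) gives those with $\ell(i,j)>1$. This proves (a).

For $[6,6]$, the brackets in (\ref{br2}) have leading terms $-6f_{12}$ and $-6f_{01}$, and $[3f_{01},f_{12}]$ has leading term $6f_{02}$. For $[4,6]$, the bracket $[f_{02},f_{12}]$ has leading term $-6f_{01}$. The brackets of $3f_{01}$ with $f_{12}$ and $f_{02}$ then have the independent leading terms $6(f_{02}-f_{12})$ and $6(f_{02}-2f_{12})$. So $\mathcal L$ contains all $3f_{ij}$ in both cases. \eop

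\begin{THM}\label{large}
If $I$ is indefinite and $d$ is odd, then $\Omega_I^d\leq\GG_I^d$.
\end{THM}

\pf Fix a prime $p\mid d$ and write $d=qd'$, with $q$ a power of $p$ and $p\nmid d'$. Let $K$ be the kernel of $G_I\to\GG_I^{d'}$ if $p\geq5$, and let $K=G_I$ if $p=3$. Write $K^m$ for its image in $\GG_I^m$.

It is enough to prove that $\Omega_I^q\leq K^q$. For each $p\geq5$, this places the factor $\Omega_I^q$ in $\GG_I^d$. For $p=3$ it then follows that
\begin{equation}\label{oddorder}
(h,1)\in\GG_I^d\leq U_I^q\times U_I^{d'}\quad\mbox{for all $h\in\GG_I^q$ of odd period.}
\end{equation}
Indeed, $h$ lifts to some $(h,h')\in\GG_I^d$, and $h'^2\in\Omega_I^{d'}$, so $(h^2,1)\in\GG_I^d$. This takes care of the remaining factor, which is a $3$-group.

Let $N$ be the space of all $f\in\sk_I/p\sk_I$ with $1+pf\in K^{p^2}$. It is closed under the $D_k$, $k\in I$. Call a branch \textit{good} if its element $f_{i,i+1}$ lies in $N$.

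\smallskip\noindent\textit{Step 1: a Euclidean interval $E\subset I$.}
For $v$ as in (\ref{transl}) we have $\tau_v^{d'}\in K$, and $\tau_v^{pd'}\equiv1+pd'\,c\wedge v\pmod{p^2}$. Thus $c\wedge\Lambda_E\subseteq N$. Let $j\in I\setminus E$ be adjacent to $E$, say on the right. Then $D_j(c\wedge b_{j-2})$ is a unit multiple of $f_{j-2,j}$. By (\ref{in}), one of the two branches between $j-2$ and $j$ is good, unless $p=3$ and both are marked $6$.

If $p\geq5$, take $v=2^tb_{j-2}$ with $t$ large. Modulo $p$, the element $\tau_v^{d'}$ moves $b_j$ by a non-isotropic vector. So it has period $p$ on $V_I/\rad V_I$.

\smallskip\noindent\textit{Step 2: a compact interval $J\subseteq I$.}
We show that both branches of $J$ are good. For $p=3$ this is Lemma~\ref{three}(b), so let $p\geq5$. By Lemma~\ref{modp}(a), $PSL_2(p)$ is a composition factor of $\GG_J^p$. It is not one of $\GG_J^{d'}$: the other primes $p'\geq5$ contribute only $PSL_2(p')$ and cyclic groups, and the prime $3$ contributes a solvable group. Hence some $u\in K\cap G_J$ has period $p$ modulo $p$. As $V_J$ is non-singular, $u$ has period $p$ on $V_I/\rad V_I$.

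We now adapt Serre's lifting argument \cite[Ch.~IV, \S3.4]{Ser}. On $\Lambda_J$, the rotation $u$ has characteristic polynomial $(X-1)((X-1)^2-\sigma X)$, with $p\mid\sigma$. So $z=u-1$ satisfies $z^3=\sigma zu$ and $z^5=\sigma^2zu^2$. Therefore
\[ u^p\equiv1+p\,(z+{\textstyle\frac{p-1}2}z^2)\not\equiv1\pmod{p^2}. \]
Thus $N$ meets $\sk_J/p\sk_J$ non-trivially. This module is the exterior square of the $3$-dimensional orthogonal space $V_J$. It is therefore irreducible under $G_J$, and so lies in $N$.

\smallskip\noindent\textit{Step 3: all branches are good.}
By Steps 1 and 2, some branch is good. Number three consecutive nodes $0,1,2$, in either direction, and suppose $f_{01}\in N$. Then $f_{02}$ and $\lambda_1f_{12}$ lie in $N$, by (\ref{out}) and (\ref{in}). So the next branch is good, except perhaps when $p=3$ and $p_1=6$. In that case it is good by Step 2 if $p_2=4$ or $6$, and by Step 1 if $p_2=\infty$. If $p_2=3$, then Step 1 gives $c\wedge b_2=b_0\wedge b_2+2b_1\wedge b_2\in N$, and again $f_{12}\in N$.

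So all branches are good, and $N=\sk_I/p\sk_I$ by (\ref{out}). Taking repeated $p$-th powers, we see that $K^q$ contains the kernel of $U_I^q\to U_I^p$.

\smallskip\noindent\textit{Step 4: $\Omega_I^p\leq K^p$.}
For $p=3$ this is Lemma~\ref{three}(a). Let $p\geq5$. The space $W=V_I/\rad V_I$ has dimension at least $3$, by the proof of Lemma~\ref{modp}(a). The group induced on $W$ by $K^p$ has an element of period $p$, and is normalized by $\Omega(W)$ and by a reflection. So it contains $\Omega(W)$. If $V_I$ is singular, then also $T=[K^p,T]\leq K^p$, by irreducibility. \eop

\section{Odd moduli}
\label{odd}

We now prove Theorem~\ref{main}, keeping the notation $I,L,M,R$ of (\ref{IP}). If $I$ is of kind (A), then $\Omega_M^d\leq\GG_L^d\cap\GG_R^d$ by Theorem~\ref{large}. So (\ref{IP}) fails, by Lemma~\ref{small}(b). The rest of the proof depends on whether $3$ divides $d$.
\medskip

\noindent{\bf 5.1.\ Moduli not divisible by $3$}

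Here $\GG^d=G^d$, and $G_L^d\cap G_R^d\leq U_M^d$. By Lemma~\ref{small}(a), (\ref{IP}) holds if $|M|\leq1$ or $M=[\infty]$. So let $I=[x,w,y]$ with $[w]\neq[\infty]$, and scale a label in $M$ to $1$. Then $\chi(G_M^d)=\{\pm1\}\times S_d[w]$, and similarly for $L$ and $R$.

Suppose that $L$ and $R$ are both indefinite. Theorem~\ref{large} gives
\[ G_L^d\cap G_R^d=\{g\in U_M^d\mid\chi(g)\in\{\pm1\}\times(S_d[x,w]\cap S_d[w,y])\}. \]
Modulo each prime divisor of $d$, the form on $V_M$ has rank at least $2$, so reflections of both spinor norms occur. Hence $\chi$ takes every possible value on $U_M^d$. Therefore (\ref{IP}) holds if and only if $\Omega_M^d\leq G_M^d$ and $S_d[x,w]\cap S_d[w,y]=S_d[w]$. By Theorem~\ref{large} and Lemma~\ref{small}(b), the first condition fails exactly in case (A). Since $S_d[w]$ has index at most $2$ in each of the other two groups, the second fails exactly in case (B).

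Otherwise, say $L$ is spherical or Euclidean. By Lemma~\ref{closed}(a), (\ref{IP}) holds unless $[x,w]=[6,3]$ or $[3,4,3,3]$. Applied to $R$, the same lemma then settles $y=3,4$. So let $y\in\{6,\infty\}$, and let $r=r_{b_a-c}\in G_L^d\setminus G_M^d$ be the reflection from Lemma~\ref{closed}(b).
\begin{itemize}
\item For $[3,4,3,3,y]$, the interval $R$ is indefinite and $\chi(r)=\chi(r_{a+1})$. So $r\in G_R^d$, and (\ref{IP}) fails.
\item For $[6,3,6]$, on nodes $0,\ldots,3$, the root of $r$ is $2b_1+b_2$. Symmetrically, $G_R^d$ contains the reflection with root $b_1+2b_2=-r_2r_1(2b_1+b_2)$. So $r\in G_R^d$, and (\ref{IP}) fails.
\item For $[6,3,\infty]$, the group $G_M^d$ has index $2$ in $G_L^d\cap U_M^d$, so (\ref{IP}) fails just when $r\in G_R^d$. As $R$ is indefinite and $\chi(r)=(-1,3)$, this happens just when $3$ is a square modulo $d$.
\end{itemize}
These are the cases in (C). This proves Theorem~\ref{main} for $3\nmid d$.
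\medskip

\noindent{\bf 5.2.\ Moduli divisible by $3$}

Write $d=qd'$, with $q\geq3$ a power of $3$ and $3\nmid d'$. We first look inside one block.

\begin{LEM}\label{block}
Let $I$ have no branch $6$. If $I$ is of kind {\rm (D)}, then {\rm (\ref{IP})} fails. Otherwise $\GG_L^3\cap\GG_R^3=\GG_M^3$.
\end{LEM}

\pf When working modulo $3$, we may replace each $\infty$ by $3$. The equality holds for $|M|\leq1$, by Lemma~\ref{small}(a). It holds for $M=[3^k]$, $[4,3^k]$ or $[3^k,4]$, by Lemma~\ref{closed}(a) applied to $L$ or $R$. In every other case $\GG_M^3=U_M^3$ by Lemma~\ref{modp}(b), unless $M=[4,3^k,4]$ with $k\geq2$. This exception is kind (D).

In that case $L$ and $R$ are indefinite. Lemma~\ref{modp}(b) and Theorem~\ref{large} give $\GG_L^q=U_L^q$ and $\GG_R^q=U_R^q$. Let $J$ consist of the first four nodes of $M$. By Lemma~\ref{closed}(a), $\GG_M^3\cap U_J^3=\GG_J^3\cong B_4$, of order $384$, whereas $9$ divides $|U_J^3|$. Since reflections lift, $U_J^q$ maps onto $U_J^3$. So some $3$-element $h\in U_J^q$ lies outside $\GG_M^q$. By (\ref{oddorder}), $(h,1)\in\GG_L^d\cap\GG_R^d$, and (\ref{IP}) fails by Lemma~\ref{faith}. \eop

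If there are several blocks, then $U^q_I$ need not act faithfully on $V$. The next lemma controls the loss.

\begin{LEM}\label{linear}
Work modulo $q$, and suppose that $q=3$ or that $I$ has at most two branches $6$. If $f_L\in\sk_L$ and $f_R\in\sk_R$ induce the same map on $V$, then this map is induced by some $f_M\in\sk_M$ with $f_M-f_L\in\F_1$.
\end{LEM}

\pf Call $f=\sum y_{ij}f_{ij}\in\sk_I$ \textit{null} if it induces $0$ on $V$. We set $y_{ij}=0$ unless $a\leq i<j\leq a'$. The $b_i$-coordinate of $f$ is $\psi_i^+-\psi_i^-$, where
\[ \psi_i^+=\sum_{j>i}y_{ij}\mu_{ij}\phi_j,\qquad\psi_i^-=\sum_{j<i}y_{ji}\mu_{ij}\phi_j . \]
For $l<i$ we have $\psi_i^+(b_l)=\psi_l^-(b_i)=0$, and for $i\leq l$ we have
\begin{align}
\psi_i^+(b_l)&=\mu_{il}\,(y_{i,l-1}+2y_{il}+\lambda_{l+1}y_{i,l+1}),\label{row}\\
\psi_l^-(b_i)&=\mu_{li}\,(y_{i+1,l}+2y_{il}+\lambda_iy_{i-1,l}).\label{col}
\end{align}
If $f$ is null, then evaluation at $b_i$ gives $\lambda_{i+1}y_{i,i+1}=\lambda_iy_{i-1,i}$, so these terms all vanish by induction. Hence $f$ is null if and only if all the expressions (\ref{row}) and (\ref{col}) vanish. Then (\ref{row}), for $l=i,i+1,\ldots$, gives $y_{ij}=0$ whenever $i,j$ are in the same block. So null elements lie in $\F_1$.

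Now $f=f_L-f_R$ is null, with $y_{aa'}=0$. It suffices to write $f=z_L+z_R$ with null $z_L\in\sk_L$ and $z_R\in\sk_R$, for then $f_M=f_L-z_L=f_R+z_R$ is as required. If $y_{ij}\mu_{ij}=y_{ij}\mu_{ji}=0$, then the term $y_{ij}f_{ij}$ is itself null and lies in $\sk_L$ or $\sk_R$. We may discard such terms.

Let $q=3$. For each remaining term, exactly one of $\mu_{ij},\mu_{ji}$ is non-zero. For fixed $i$, the terms with $\mu_{ij}\neq0$ together induce $b_i\psi_i^+=0$. For fixed $j$, those with $\mu_{ji}\neq0$ together induce $-b_j\psi_j^-=0$. Each of these partial sums lies in $\sk_L$ or $\sk_R$, since $y_{aa'}=0$.

Now let $I$ have at most two branches $6$. If $\mu_{aa'}$ is a unit, then (\ref{row}), for $i=a$ and $l=a',a'-1,\ldots$, gives $f\in\sk_R$. Similarly, $f\in\sk_L$ if $\mu_{a'a}$ is a unit. Otherwise two branches $6$ cut $I$ into consecutive parts $I_1,I_2,I_3$. For $i\in I_1$ and $l\in I_3$, both $\mu_{il}$ and $\mu_{li}$ are then $3$ times a unit. The same use of (\ref{row}) gives $3y_{al}=0$ for $l\in I_3$. Next (\ref{col}), for $i=a,a+1,\ldots$, gives $3y_{il}=0$ on all of $I_1\times I_3$. Discard these terms. What remains is supported on $I_1\times I_2$ and $I_2\times I_3$. These two pieces share no row and no column of $(y_{ij})$, so each is null by (\ref{row}) and (\ref{col}). \eop

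\noindent\textbf{End of the proof of Theorem~\ref{main}.}
We have seen that (A) and (D) are obstructions. Suppose that neither occurs. If $d>3$, there are then at most two branches $6$. For otherwise the middle one of three would lie in a substring $[x,6,y]$ with $x,y\neq3$, or in a substring $[x,3,6,y]$, and both are of kind (A). So Lemma~\ref{linear} applies to every interval.

Let $\gamma\in G_L^d\cap G_R^d$ be induced by $g_L\in\GG_L^d$ and by $g_R\in\GG_R^d$. We must show that $\gamma\in G_M^d$, and may multiply freely by elements of $G_M$.

Modulo $\F_1$, each of $g_L,g_R$ has a component in $U_B^3$ for every block $B$. The action of this component on $V_B$ is given by the $B\times B$ submatrix of $\gamma$ modulo $3$, because the corresponding submatrix of $e_{ij}$ is divisible by $3$ unless $i,j\in B$. By Lemma~\ref{faith}, the two components agree. They lie in $\GG^3_{B\cap M}$: this is Lemma~\ref{block} if $I\subseteq B$, and otherwise $B\cap M$ equals $B\cap L$ or $B\cap R$. So we may assume that $g_L,g_R\in1+\F_1$.

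Write $g_L$ as a word in the $r_i$. Within a block the labels are powers of $2$, up to a common factor, and $2$ is a non-square modulo $3$. The component of $g_L$ in that block has trivial determinant and spinor norm. So the letters from the block are even in number, and the product of their labels is a rational square. Hence $\chi(g_L)=1$. Modulo $d'$, Lemma~\ref{faith} now gives $g_L=g_R\in\Omega_M^{d'}$.

Modulo $q$ the ideal $\F_1$ is nilpotent. So, for each interval $J$, the Cayley transform $g\mapsto(1-g)(1+g)^{-1}$ is a bijection from $\Omega_J^q$ to the skew elements of $\A_J\cap\F_1$ modulo $q$. Its inverse has the same formula, and both commute with the action on $V$. Apply Lemma~\ref{linear} to the transforms of $g_L$ and $g_R$, and transform back. Together with the previous paragraph, this shows that $\gamma$ is induced by some $g\in\Omega_M^d$.

We are done if $\Omega_M^d\leq\GG_M^d$. By Lemmas~\ref{small}(a) and~\ref{three}(a) and Theorem~\ref{large}, this covers the cases where $|M|\leq1$, $M=[\infty]$, $d=3$, or $M$ is indefinite. Since (A) does not occur, we may now suppose that $|M|\geq2$ and that $L$, say, is spherical or Euclidean.

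By Lemma~\ref{three}(a) we may further assume that $g\equiv1\pmod3$. By Minkowski's lemma, an element of $G_L$ inducing $\gamma$ is then trivial on $\bar\Lambda_L$. If $L$ is spherical, this gives $\gamma=1$. If $L$ is Euclidean, then $g$ is trivial on $\bar\Lambda_L/d\bar\Lambda_L$. For any modulus generic for $L$ this quotient is isomorphic to $V_M$, so $g$ is trivial for that modulus by Lemma~\ref{faith}. There remains only the modulus $q$, with $L=[3,6]$ or $[6,3]$. Here $M=\{i,i+1\}$, and the Cayley transform of $g$ is $t(\rho-\rho^{-1})$, with $t\in\Z_q$ and $\rho=r_ir_{i+1}$. This vanishes on $\bar\Lambda_L/q\bar\Lambda_L$, whereas $\rho^2\neq1$ on $\bar\Lambda_L/3\bar\Lambda_L$. So $t=0$ and $\gamma=1$. \eop

\section{The prime $2$}
\label{primetwo}

Modulo $2$ the answer does depend on the basic system. Call a maximal interval whose branches are all marked $3$ or $6$ a \textit{$2$-block}. For a $2$-block $B$, let $Y_B$ be the set of nodes $j$ with $\mu_{ij}$ odd, where $i\in B$ is arbitrary. It is an interval containing $B$, and a union of $2$-blocks.

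\begin{THM}\label{two}
The group $G^2$ fails to be a string C-group if and only if there is a one-node $2$-block $B=\{i\}$ such that either\\
{\rm (a)} $Y_B=B$; or\\
{\rm (b)} $Y_B$ contains $i-1$ and $i+1$, and every $2$-block in $Y_B\setminus B$ has an even number of nodes.
\end{THM}

\pf Condition (a) says that $r_i=1$ modulo $2$ (compare \cite[Lemma~3.1]{LT}). Suppose that it never holds. We first describe $G_J^2$ for an interval $J$, working with operators on $V$.

Let $\mathcal N_J$ be spanned by the $e_{ij}$ with $i,j\in J$ in different $2$-blocks. Filtering by the number of even $\lambda_k$ along a path shows that $\mathcal N_J$ is a nilpotent ideal in the image of $\A_J$, and that these $1+e_{ij}$ generate $1+\mathcal N_J$. They all lie in $G_J^2$. To see this, note that
\[ ((1+\xi)(1+\eta))^2=1+\xi\eta\qquad\mbox{if } \xi^2=\eta^2=\eta\xi=0 . \]
If $e_{ij}\neq0$, its defining word has consecutive factors $e_k,e_{k'}$ from different $2$-blocks, and then $e_{k'}e_k=0$. Apply the identity to these two factors, and then attach the remaining factors one at a time. Consequently
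\[ G_J^2=\Big\{1+\sum_B(h_B-1)+\xi\ \Big|\ h_B\in G^2_{B\cap J},\ \xi\in\mathcal N_J\Big\}. \]
So (\ref{IP}) can be tested separately on the rows of $g-1$ belonging to each $2$-block $B$. We may assume that $B$ meets $M$, since otherwise these rows vanish for $g\in G_L^2\cap G_R^2$.

Let $P_J$ and $Q_J$ be spanned by the $\phi_j$ with $j\in J\cap Y_B$ to the left and to the right of $B$, respectively. Forms in $P_J$ involve only coordinates to the left of $B$, and forms in $Q_J$ only those to its right. Also $P_R=P_M$ and $Q_L=Q_M$. For $g\in G_J^2$, the rows in question are
\[ (h_B-1)+\xi^-+\xi^+,\qquad \xi^-\in V_{B\cap J}\otimes P_J,\quad\xi^+\in V_{B\cap J}\otimes Q_J . \]

If $|B|\geq2$, then $G_B^2$ is the symmetric group $S_{|B|+1}$ with its usual generators. It is faithful on $V_B$, the module of vectors of even weight. So the rows determine $h_B$, and then $\xi^-$ and $\xi^+$. If these three terms are admissible for both $L$ and $R$, they are admissible for $M$. Thus $B$ gives no obstruction.

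Let $B=\{i\}$, and split $\phi_i=\alpha+\beta$ into its left and right parts. Row $i$ ranges over $\langle\alpha+\beta\rangle+P_J+Q_J$. Comparing left and right parts, we find that the intersection of these spaces for $J=L,R$ exceeds the space for $J=M$ exactly when $\alpha\in P_L\setminus P_M$ and $\beta\in Q_R\setminus Q_M$. This happens for some $I$ if and only if $\alpha$ and $\beta$ are non-zero and lie in the spaces $P$ and $Q$ for the whole diagram.

Now $\beta\neq0$ means that $i+1\in Y_B$, and $\beta$ is then the $b_{i+1}$-coordinate. Let $Y^+$ be the part of $Y_B$ to the right of $i$. The forms $\phi_j$, $j\in Y^+$, involve only coordinates in $Y^+$. Their matrix is block triangular, and its diagonal blocks are the adjacency matrices of the $2$-blocks. If these all have even size, the matrix is invertible and $\beta\in Q$. Otherwise let $k$ be the last node of the first $2$-block of odd size in $Y^+$. The vector $b_{i+1}+b_{i+3}+\cdots+b_k$ is annihilated by $Q$ but not by $\beta$, so $\beta\notin Q$. The same argument applies to $\alpha$, and we obtain (b). \eop

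\begin{thebibliography}{99}
\bibitem{Art} E. Artin, \textit{Geometric Algebra}, Interscience, New York, 1957.
\bibitem{BZ} A. Bondal and I. Zhdanovskiy, Orthogonal pairs and mutually unbiased bases, arXiv:1510.05317.
\bibitem{BL} P. A. Brooksbank and D. Leemans, Rank reduction of string C-group representations, \textit{Proc. Amer. Math. Soc.} 147 (2019); arXiv:1812.01055.
\bibitem{ARP} P. McMullen and E. Schulte, \textit{Abstract Regular Polytopes}, Cambridge University Press, 2002.
\bibitem{I} B. Monson and E. Schulte, Reflection groups and polytopes over finite fields, I, \textit{Adv. in Appl. Math.} 33 (2004), 290--317.
\bibitem{II} B. Monson and E. Schulte, Reflection groups and polytopes over finite fields, II, \textit{Adv. in Appl. Math.} 38 (2007); arXiv:math/0601502.
\bibitem{III} B. Monson and E. Schulte, Reflection groups and polytopes over finite fields, III, \textit{Adv. in Appl. Math.} 41 (2008); arXiv:0707.4007.
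\bibitem{MR} B. Monson and E. Schulte, Modular reduction in abstract polytopes, \textit{Canad. Math. Bull.} 52 (2009); arXiv:0805.1479.
\bibitem{LT} B. Monson and E. Schulte, Locally toroidal polytopes and modular linear groups, \textit{Discrete Math.} 310 (2010); arXiv:0805.3479.
\bibitem{Ser} J.-P. Serre, \textit{Abelian $l$-adic Representations and Elliptic Curves}, Benjamin, New York, 1968.
\bibitem{ZS} A. E. Zalesski\u\i\ and V. N. Sere\v zkin, Finite linear groups generated by reflections, \textit{Math. USSR Izv.} 17 (1981), 477--503.
\end{thebibliography}

\end{document}
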